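\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Liftings of quantum planes]{The blocks of liftings of quantum planes,\\ by contracting a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chin and Krop determined the projective modules, blocks, quivers and representation type of the liftings of quantum planes. We give a short elementary proof. In the main case a module is a cycle of weight spaces. Once the eigenvalue of the Casimir element is fixed, most arrows of the cycle are invertible, and contracting them turns the defining relations into the relations of the basic algebra. The same operation settles the other cases.
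\end{abstract}
\maketitle

\section{The theorem}

\subsection*{The algebras}
Let $G$ be a finite abelian group and $\kk$ an algebraically closed field in which $|G|\ne0$. Modules are finite-dimensional left modules. A \emph{lifting of a quantum plane} \cite{AS,BDG} is the algebra $H$ generated by $\kk G$, $x$ and $y$, with relations
\begin{gather*}
gx=\chi_1(g)xg,\qquad gy=\chi_2(g)yg\qquad(g\in G),\\
x^{n_1}=\epsilon_1(a^{n_1}-1),\qquad y^{n_2}=\epsilon_2(b^{n_2}-1),\qquad
xy-\chi_2(a)yx=\gamma(ab-1).
\end{gather*}
Here $a,b\in G$, $\chi_i\in\widehat G$, $\epsilon_i\in\{0,1\}$ and $\gamma\in\kk$, and $n_1,n_2>1$ are the orders of $\chi_1(a),\chi_2(b)$. One requires that $\chi_1(b)\chi_2(a)=1$, that $\chi_i^{n_i}=1$ if $\epsilon_i=1$, and that $\chi_1\chi_2=1$ and $ab\neq1$ if $\gamma\ne0$. The lifting is \emph{linked} if $\gamma\ne0$. Clearly $H$ is finite-dimensional. We shall not use its coproduct.

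Put $F=y$, and put $E=\gamma^{-1}a^{-1}x$ if $H$ is linked and $E=a^{-1}x$ otherwise. The last relation becomes
\begin{equation}\label{comm}
EF-FE=b-a^{-1}\quad\text{(linked)},\qquad EF=FE\quad\text{(unlinked)}.
\end{equation}
A module $V$ is the direct sum of its weight spaces $V_\lambda=e_\lambda V$, where the $e_\lambda$, $\lambda\in\widehat G$, are the primitive idempotents of $\kk G$. The operators $E$ and $F$ multiply weights by $\chi_1$ and $\chi_2$. Hence $H=\prod H_\Omega$, where $\Omega$ runs over the cosets of $\Gamma=\langle\chi_1,\chi_2\rangle$ in $\widehat G$ and $H_\Omega=\bigoplus_{\lambda\in\Omega}He_\lambda$.

If $\epsilon_1=1$, then $\chi_1(a^{n_1})=1$ and $\chi_2(a^{n_1})=\chi_1(b)^{-n_1}=1$, so $a^{n_1}$ is a scalar in $H_\Omega$. The same holds for $b^{n_2}$ if $\epsilon_2=1$. So in $H_\Omega$ the power relations read
\begin{equation}\label{pow}
E^{n_1}=\alpha,\qquad F^{n_2}=\beta\qquad(\alpha,\beta\in\kk).
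\end{equation}
If $\alpha\ne0$ then $\chi_1$ has order $n_1$, and if $\beta\neq0$ then $\chi_2$ has order $n_2$. Thus \emph{an $H_\Omega$-module is an $\Omega$-graded vector space with operators $E,F$ of degrees $\chi_1,\chi_2$ satisfying \eqref{comm} and \eqref{pow}}.

\subsection*{The main theorem}
Let $H$ be linked. Write $\chi=\chi_1=\chi_2^{-1}$ and $q=\chi(a)^{-1}=\chi(b)^{-1}$. Then $n:=n_1=n_2$ is the order of $q$, and $|\Omega|=mn$ for an integer $m$. Call a weight $\lambda$ \emph{atypical} if
\[
\lambda(ab)=q^{1-d}\quad\text{for some }d\text{ with }1\le d\le n-1,
\]
and then put $d(\lambda)=d$. Otherwise call $\lambda$ \emph{typical} and put $d(\lambda)=n$. Set $\sigma\lambda=\lambda\chi^{-d(\lambda)}$.

\begin{theorem}[Chin--Krop]\label{main}
Suppose that $H$ is linked and that $E^n=F^n=0$ in $H_\Omega$. Then $\sigma$ is a permutation of $\Omega$, and the following hold.
\begin{enumerate}
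\item[(a)] The simple $H_\Omega$-modules $L(\lambda)$ are indexed by $\lambda\in\Omega$. The kernel of $E$ on $L(\lambda)$ is a line of weight $\lambda$, and $\dim L(\lambda)=d(\lambda)$.
\item[(b)] If $\lambda$ is typical, then $L(\lambda)$ is projective and its block is $M_n(\kk)$.
\item[(c)] If $\lambda$ is atypical, then the projective cover $P(\lambda)$ of $L(\lambda)$ has dimension $2n$. Its radical layers are
\[
L(\lambda),\qquad L(\sigma\lambda)\oplus L(\sigma^{-1}\lambda),\qquad L(\lambda),
\]
and the last layer is its socle.
\item[(d)] If $\lambda$ is atypical, then its $\sigma$-orbit has $2m$ elements and indexes the simple modules in its block. The basic algebra of the block is given by the quiver with these vertices, arrows $X\colon\sigma\nu\to\nu$ and $Y\colon\nu\to\sigma\nu$ for each vertex $\nu$, and relations
\[
XY=YX,\qquad X^2=Y^2=0.
\]
It is special biserial, and tame of infinite representation type.
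\end{enumerate}
\end{theorem}

This comprises Theorems 4.13, 4.18 and 4.20 and Corollary 4.19 of \cite{CK}, where $\kk$ has characteristic zero. There a weight $\lambda$ is recorded by the eigenvalue $\rho$ of an element $K$ with $K^{2m}=(ab)^{-1}$. In that notation $d(\lambda)=e(\rho)+1$ and $\kappa^2=\lambda(ab)^{-n}$. If $\kappa^2=1$, ``atypical'' means ``nonexceptional''. If $\kappa^2\neq1$, all weights are typical.

\subsection*{Previous proofs}
For small quantum $\mathfrak{sl}_2$, the projective and indecomposable modules were determined by Suter \cite{Su}, Chari and Premet \cite{CP}, and Xiao \cite{Xi}. Erdmann, Green, Snashall and Taillefer \cite{EGST} proved Theorem \ref{main} for the doubles of generalized Taft algebras. Following Suter, they construct the projectives inside the regular module by explicit commutation formulas. Doubles of rank one Hopf algebras are treated in \cite{KR} and, more recently, in \cite{SCZ}, again with explicit bases of the projectives. Simple modules of general liftings were studied in \cite{AB}.

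The simplest proof of the full theorem known to me is that of Chin and Krop \cite{CK}. They construct an integral and apply the Oberst--Schneider criterion to show that $H$ is symmetric. They analyse two families of baby Verma modules to bound $\dim P(\lambda)$ from below. Equality follows from the PBW basis and a count of simple modules, in three cases. Finally they choose maps between the projectives, separately for $m=1$ and $m>1$, and remove a scalar from the relations by means of the symmetrizing form, as in \cite{EGST}.

\subsection*{What is new}
The contribution of this paper is the proof. We write down the equivalence with modules over the basic algebra directly, in the single formula \eqref{Phi}. The simple and projective modules are then read off. None of the ingredients just listed is needed, nor any formula for $[E,F^s]$, and there are no cases according to $m$ or the parity of $n$. Beyond textbook facts, the proof of Theorem \ref{main} quotes one result, which \cite{CK} and \cite{EGST} also quote: special biserial algebras are of finite or tame type \cite{WW}. It is used only for the word ``tame''. Section \ref{rest} treats all the other $H_\Omega$ by the same method, and so recovers the whole classification.

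Identifying weight spaces along invertible arrows is a classical idea. It underlies the description of weight modules over $\mathfrak{sl}_2(\mathbb C)$, which goes back to Gabriel (see \cite[Chapter 3]{Ma}), and over generalized Weyl algebras, due to Drozd, Guzner and Ovsienko \cite{DGO}. We borrow the word ``break'' from \cite{DGO}. For small quantum groups as quotients of double quiver algebras, see \cite{HY}. The Casimir element also appears in \cite{CK}. No result of these works is assumed.

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the Casimir element}
This step applies to every linked $H_\Omega$. Put
\[
c(\lambda)=\frac{\lambda(b)+q\lambda(a)^{-1}}{1-q}.
\]
Replacing $\lambda$ by $\lambda\chi^{-i}$ multiplies both $\lambda(a)$ and $\lambda(b)$ by $q^i$, so
\begin{equation}\label{diff}
c(\lambda)-c(\lambda\chi^{-i})=\frac{1-q^i}{1-q}\,\bigl(\lambda(b)-q^{1-i}\lambda(a)^{-1}\bigr).
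\end{equation}
In particular,
\begin{equation}\label{level}
c(\lambda\chi^{-i})=c(\lambda)\iff i\equiv0\ \text{ or }\ i\equiv d(\lambda)\pmod n.
\end{equation}

Picture $\Omega$ as a cycle in which the \emph{edge} $\lambda$ joins $\lambda$ to $\lambda\chi$ and carries the maps $E\colon V_\lambda\to V_{\lambda\chi}$ and $F\colon V_{\lambda\chi}\to V_\lambda$. By \eqref{diff} with $i=1$, relation \eqref{comm} says that $FE+c(\lambda)=EF+c(\lambda\chi^{-1})$ on $V_\lambda$. Equivalently, there is a weight-preserving operator $C$ such that, for every edge $\lambda$,
\begin{equation}\label{edge}
FE=C-c(\lambda)\ \text{ on }V_\lambda,\qquad EF=C-c(\lambda)\ \text{ on }V_{\lambda\chi}.
\end{equation}
Since $E(FE)=(EF)E$ and $F(EF)=(FE)F$, the operator $C$ commutes with $E$ and $F$. So $C=\sum_{\lambda\in\Omega}(FE+c(\lambda))e_\lambda$ is central in $H_\Omega$. The module category is therefore the product, over $z\in\kk$, of the categories $\M_z$ of modules on which $C-z$ is nilpotent.

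\subsection*{Step 2: contracting the cycle}
Now assume $E^n=F^n=0$ and fix $z$. Call the edges in $B=\{\nu\in\Omega: c(\nu)=z\}$ \emph{breaks}. If $V\in\M_z$ and $\lambda\notin B$, both composites in \eqref{edge} are invertible, so $E\colon V_\lambda\to V_{\lambda\chi}$ is an isomorphism. As $E$ is nilpotent, $\M_z=0$ if $B$ is empty. Assume that it is not.

By \eqref{level}, $B$ is stable under $\chi^n$, so any $n$ consecutive edges contain exactly $r=|B|/m$ breaks. Also by \eqref{level}, the break preceding $\nu\in B$ is $\sigma\nu$. Thus $\sigma$ permutes $B$ cyclically, and deleting the breaks cuts the cycle into the \emph{arcs}
\[
I_\nu=\{\nu\chi^{-i}:0\le i<d(\nu)\}\qquad(\nu\in B).
\]

Let $\N_z$ be the category of graded spaces $W=\bigoplus_{\nu\in B}W_\nu$ with maps $X\colon W_{\sigma\nu}\to W_\nu$ and $Y\colon W_\nu\to W_{\sigma\nu}$ such that
\[
XY=YX,\qquad X^r=Y^r=0.
\]
Define $\Phi W$ by placing a copy of $W_\nu$ at each weight in $I_\nu$ and setting, on the edge $\lambda$,
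\begin{equation}\label{Phi}
(E,F)=\begin{cases}(X,\ Y)&\text{if }\lambda\in B,\\
(1,\ XY+z-c(\lambda))&\text{if }\lambda\notin B.\end{cases}
\end{equation}
So the action of $E$ on $\Phi W$ is
\[
\cdots\xrightarrow{\,X\,}\underbrace{W_{\sigma\nu}=\cdots=W_{\sigma\nu}}_{d(\sigma\nu)}
\xrightarrow{\,X\,}\underbrace{W_\nu=\cdots=W_\nu}_{d(\nu)}\xrightarrow{\,X\,}\cdots.
\]

\begin{proposition}\label{equiv}
$\Phi$ is an equivalence of categories $\N_z\to\M_z$.
\end{proposition}

\begin{proof}
Suppose at first only that $X$ and $Y$ commute and that $XY$ is nilpotent. The maps \eqref{Phi} then satisfy \eqref{edge} with $C=XY+z$. Along $n$ consecutive edges, $E^n$ is $X^r$, and $F^n$ is $Y^r$ times $n-r$ invertible factors $XY+z-c(\lambda)$. Hence
\begin{equation}\label{nil}
E^n=F^n=0\iff X^r=Y^r=0.
\end{equation}
This shows that $\Phi$ maps $\N_z$ to $\M_z$.

A homomorphism $\Phi W\to\Phi W'$ commutes with $E$, so it is constant along each arc. It is therefore the same thing as a graded map $W\to W'$ commuting with $X$ and $Y$. So $\Phi$ is fully faithful.

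Finally, let $V\in\M_z$. Use the isomorphisms $E$ to identify all the spaces on the arc $I_\nu$ with $W_\nu:=V_\nu$. As $C$ commutes with $E$, it becomes a single operator on $W_\nu$. Let $X,Y$ be the maps $E,F$ on the breaks. On the breaks, \eqref{edge} says that $XY=YX=C-z$, which is nilpotent. On the other edges it says that $F=C-c(\lambda)$. So $V$ has the form \eqref{Phi}, and $W\in\N_z$ by \eqref{nil}.
\end{proof}

\subsection*{Step 3: reading off the theorem}
Each $\lambda\in\Omega$ is a break for exactly one $z$, namely $z=c(\lambda)$. In particular $\sigma$ permutes $\Omega$. Fix $\lambda$ and this $z$. By \eqref{level}, $r=1$ if $\lambda$ is typical and $r=2$ if $\lambda$ is atypical.

(a) The operators $X$ and $Y$ commute and are nilpotent. So the simple objects of $\N_z$ are the lines $S_\nu$ concentrated in one degree $\nu\in B$, with $X=Y=0$. The module $L(\lambda):=\Phi S_\lambda$ has a line at each of the $d(\lambda)$ weights in $I_\lambda$, and the kernel of $E$ is the line of weight $\lambda$.

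(b) If $r=1$, then $X=Y=0$ and $\N_z$ is semisimple. So $L(\lambda)$ is projective, and its block is $\operatorname{End}_\kk L(\lambda)\cong M_n(\kk)$.

(c) Let $r=2$. Make $D=\kk[X,Y]/(X^2,Y^2)$ an object of $\N_z$ by giving $1,X,Y,XY$ the degrees $\lambda,\sigma^{-1}\lambda,\sigma\lambda,\lambda$. Then $\Hom(D,W)=W_\lambda$, so $D$ is projective. Its radical layers have bases $\{1\}$, $\{X,Y\}$, $\{XY\}$, and its socle is $\kk XY$. Hence $P(\lambda)=\Phi D$ has the stated structure. Two adjacent arcs have total length $n$, so $\dim P(\lambda)=2d(\lambda)+2(n-d(\lambda))=2n$.

(d) If $r=2$, then $B$ is a $\sigma$-orbit with $2m$ elements. By definition, $\N_z$ is the category of representations of the stated quiver with relations. The relations are quadratic and kill all paths of length three, and the quiver is connected. So $\M_z$ is a single block with this basic algebra.

Two arrows start and two arrows end at each vertex. Each arrow has a nonzero product with just one arrow on either side. So the algebra is special biserial, hence of finite or tame type \cite{WW}. To exclude finite type, put $\kk$ at every vertex $\sigma^j\lambda$, $j\in\mathbb Z/2m$. Let the arrows leaving odd vertices be zero and the other arrows be nonzero scalars. The product of the nonzero $X$'s divided by the product of the nonzero $Y$'s is an isomorphism invariant, and it takes every value in $\kk^\times$. This completes the proof of Theorem \ref{main}.\qed

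\begin{remark}
The proof also decomposes the regular module explicitly. For $z\in c(\Omega)$, let $\varepsilon_z\in\kk[C]$ be the idempotent of the generalized eigenvalue $z$. If $\mu\in I_\nu$, then $He_\mu\varepsilon_z$ represents the functor $V\mapsto V_\mu\cong W_\nu$ on $\M_z$, so it is the projective cover of $L(\nu)$. Thus the $e_\mu\varepsilon_z$ form a complete set of primitive orthogonal idempotents of $H_\Omega$.
\end{remark}

\section{The remaining cases}\label{rest}

We use the following observation. Suppose that a $\kk$-linear equivalence $V\mapsto W$ from $H_\Omega$-modules to $A$-modules satisfies $V\cong W^{\oplus s}$ naturally, as vector spaces. By Yoneda's lemma it sends $H_\Omega$ to $A^{\oplus s}$. Taking endomorphism rings gives $H_\Omega\cong M_s(A)$.

\begin{theorem}[{cf.\ \cite[Theorems 4.5 and 4.7]{CK}}]
Suppose that $H$ is linked and $(\alpha,\beta)\ne(0,0)$. Then $|\Omega|=n$ and
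\[
H_\Omega\cong M_n\bigl(\kk[t]/(f)\bigr),\qquad f(t)=\prod_{\mu\in\Omega}(t-c(\mu))-\alpha\beta,
\]
with $t$ corresponding to $C$. In particular $H_\Omega$ has finite representation type. If $\alpha\beta=0$, then
\[
H_\Omega\cong M_n(\kk)^{s}\times M_n\bigl(\kk[v]/(v^2)\bigr)^{(n-s)/2},
\]
where $s$ is the number of typical weights in $\Omega$. For $\lambda\in\Omega$, we have $s=n$ if $\lambda(ab)^n\ne1$. Otherwise $s=1$ if $n$ is odd, while for even $n$ we have $s=2$ or $s=0$ according as $\lambda(ab)$ is an odd or an even power of $q$.
\end{theorem}

\begin{proof}
Assume $\alpha\ne0$; if $\beta\neq0$, exchange the roles of $E$ and $F$. Then $\chi$ has order $n$ and $E$ is invertible. Identify $V_\lambda,V_{\lambda\chi},\dots,V_{\lambda\chi^{n-1}}$ with one space $W$ along $E$. On the remaining edge, $E=\alpha$. Now $C$ is an operator on $W$, and \eqref{edge} says exactly that $F=E^{-1}(C-c(\mu))$ on each edge $\mu$. The last relation $F^n=\beta$ becomes $f(C)=0$. So $V\mapsto W$ is an equivalence with $\kk[t]/(f)$-modules, and the observation applies.

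If $\alpha\beta=0$, then by \eqref{level} the root $c(\mu)$ of $f$ is simple for typical $\mu$ and double for atypical $\mu$. Finally, $(\lambda\chi^i)(ab)=q^{-2i}\lambda(ab)$. So all weights are typical if $\lambda(ab)^n\ne1$. Otherwise $s$ is the number of $i\in\mathbb Z/n$ with $\lambda(ab)=q^{2i+1}$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorems 3.1--3.4]{CK}}]
Suppose that $H$ is unlinked.
\begin{enumerate}
\item[(a)] If $\alpha=\beta=0$, then $H_\Omega$ is a basic block. Its quiver has vertex set $\Omega$ and arrows $E\colon\lambda\to\lambda\chi_1$ and $F\colon\lambda\to\lambda\chi_2$. The relations are $EF=FE$ and $E^{n_1}=F^{n_2}=0$. It is tame if $n_1=n_2=2$ and wild otherwise.
\item[(b)] If $\alpha\ne0=\beta$, then $H_\Omega\cong M_{n_1}(A)$. Here $A$ is the Nakayama algebra of the oriented cycle $\Omega/\langle\chi_1\rangle$, with arrows given by multiplication by $\chi_2$, modulo the paths of length $n_2$. The case $\alpha=0\ne\beta$ is symmetric.
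\item[(c)] If $\alpha\beta\ne0$, then $H_\Omega\cong M_{|\Gamma|}(\kk S)\cong M_{|\Gamma|}(\kk)^{n_1n_2/|\Gamma|}$, where $S$ is the kernel of the map $\mathbb Z/n_1\times\mathbb Z/n_2\to\Gamma$, $(i,j)\mapsto\chi_1^i\chi_2^j$. The simple modules correspond to the characters of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale $E$ and $F$ so that $\alpha,\beta\in\{0,1\}$.

(a) The presentation restates \eqref{comm} and \eqref{pow}. The relations are admissible and the quiver is connected. For the representation type we use the same two standard facts as \cite{CK}. A skew group algebra by a finite group of order invertible in $\kk$ has the same representation type as the underlying algebra (see \cite{Li}). The algebra $R=\kk[E,F]/(E^{n_1},F^{n_2})$ is tame if $n_1=n_2=2$ and wild otherwise (Drozd; see \cite{Ri}). After choosing a base point in $\Omega$, our $H_\Omega$ is the skew group algebra of $R$ by $\widehat\Gamma$, and the claim follows.

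(b) As $E^{n_1}=1$ and $\chi_1$ has order $n_1$, the powers of $E$ consistently identify the $n_1$ weight spaces in each coset of $\langle\chi_1\rangle$. The operator $F$ commutes with these identifications. What remains is an $\Omega/\langle\chi_1\rangle$-graded space with an operator $F$ of degree $\chi_2$ and $F^{n_2}=0$, that is, an $A$-module. Apply the observation.

(c) The group $\mathbb Z/n_1\times\mathbb Z/n_2$ acts on $V$ through $E$ and $F$. It permutes the weight spaces transitively, with stabilizer $S$. So $V\mapsto V_\lambda$ is an equivalence with $\kk S$-modules, whose inverse is induction. Apply the observation, and note that $\kk S\cong\kk^{|S|}$.
\end{proof}

\begin{thebibliography}{EGST}

\bibitem[AB]{AB} N. Andruskiewitsch and M. Beattie, \emph{Irreducible representations of liftings of quantum planes}, arXiv:math/0609515.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra 209 (1998), 658--691.

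\bibitem[BDG]{BDG} M. Beattie, S. D\u{a}sc\u{a}lescu and L. Gr\"unenfelder, \emph{Constructing pointed Hopf algebras by Ore extensions}, J. Algebra 225 (2000), 743--770.

\bibitem[CP]{CP} V. Chari and A. Premet, \emph{Indecomposable restricted representations of quantum $sl_2$}, Publ. RIMS Kyoto Univ. 30 (1994), 335--352.

\bibitem[CK]{CK} W. Chin and L. Krop, \emph{Representation theory of liftings of quantum planes}, arXiv:0712.1078.

\bibitem[DGO]{DGO} Yu. A. Drozd, B. L. Guzner and S. A. Ovsienko, \emph{Weight modules over generalized Weyl algebras}, J. Algebra 184 (1996), 491--504.

\bibitem[EGST]{EGST} K. Erdmann, E. L. Green, N. Snashall and R. Taillefer, \emph{Representation theory of the Drinfeld doubles of a family of Hopf algebras}, J. Pure Appl. Algebra 204 (2006), 413--454; arXiv:math/0410017.

\bibitem[HY]{HY} H.-L. Huang and S. Yang, \emph{Quantum groups and double quiver algebras}, arXiv:math/0504493.

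\bibitem[KR]{KR} L. Krop and D. E. Radford, \emph{Finite-dimensional Hopf algebras of rank one in characteristic zero}, J. Algebra 302 (2006), 214--230.

\bibitem[Li]{Li} G. Liu, \emph{On the structure of tame graded basic Hopf algebras}, J. Algebra 299 (2006), 841--853.

\bibitem[Ma]{Ma} V. Mazorchuk, \emph{Lectures on $\mathfrak{sl}_2(\mathbb C)$-modules}, Imperial College Press, 2010.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{The representation type of local algebras}, in Representations of Algebras, Lecture Notes in Math. 488, Springer, 1975, 282--305.

\bibitem[SCZ]{SCZ} H. Sun, H.-X. Chen and Y. Zhang, \emph{Representations of the Drinfeld doubles of pointed rank one Hopf algebras}, arXiv:2510.18216.

\bibitem[Su]{Su} R. Suter, \emph{Modules over $U_q(\mathfrak{sl}_2)$}, Comm. Math. Phys. 163 (1994), 359--393.

\bibitem[WW]{WW} B. Wald and J. Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra 95 (1985), 480--500.

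\bibitem[Xi]{Xi} J. Xiao, \emph{Finite-dimensional representations of $U_t(sl(2))$ at roots of unity}, Canad. J. Math. 49 (1997), 772--787.

\end{thebibliography}
\end{document}
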